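\documentclass[12pt,draftcls,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bo}{\mathbf{0}}
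\newcommand{\tR}{\widetilde{\mathbf{R}}}
\newcommand{\tK}{\widetilde{\mathbf{K}}}
\newcommand{\sR}{\mathcal{S}_R}
\newcommand{\sK}{\mathcal{S}_K}
\newcommand{\sL}{\mathcal{L}}

\begin{document}

\title{A Short Proof of Global Convergence for Secrecy Rate Maximization in Gaussian MIMO Wiretap Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimax barrier algorithm of Loyka and Charalambous for the Gaussian MIMO wiretap channel is considered under the total power constraint. A short, self-contained proof of its convergence to a global optimum is given for every channel, with the original bound on the optimality gap. The proof does not assume the minimax representation of the secrecy capacity, which follows as a corollary. Instead, the non-convexity of the problem is handled by one inequality, obtained by adding a fraction of a Lagrange multiplier to the legitimate channel. No block inversions or Kronecker products are needed. The same argument covers inexact Newton solutions and shows that the rate actually achieved on the central path is within $O(1/t)$ of the capacity, where $t$ is the barrier parameter.
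\end{abstract}

\section{Introduction}

The Gaussian multiple-input multiple-output (MIMO) wiretap channel is a basic model of secure wireless transmission. Gaussian inputs achieve its secrecy capacity \cite{Khisti,Oggier,Liu}, so computing the capacity amounts to optimizing a transmit covariance matrix. This problem is in general not convex.

Khisti and Wornell \cite{Khisti} and Oggier and Hassibi \cite{Oggier} expressed the capacity as the value of a concave-convex game. Loyka and Charalambous \cite{LC} solved this game by a barrier method with Newton steps. Their main result \cite[Sec.~V-B]{LC} is that the method converges to a global optimum for every channel, with an explicit gap at each value of the barrier parameter. The method was extended to interference constraints in \cite{Dong}, and other algorithms were developed in \cite{MOT}. Mukherjee \emph{et al.} \cite{MKJOT} showed that the non-convex problem has a unique Karush-Kuhn-Tucker (KKT) point when the capacity is positive.

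The proof in \cite{LC} imports the minimax representation from \cite{Khisti}, where it requires an analysis of the saddle point with a separate treatment of singular noise covariances. It also imports the barrier bounds of \cite{Ghosh}. It then shows that the Newton step exists through three lemmas, which use block inversion, a determinant factorization and Kronecker product inequalities. Convergence is inferred from the decrease of the residual. This last step also needs the iterates to stay away from the boundary, which is not verified there.

The purpose of this paper is to prove the whole result, including the imported parts, from elementary calculus and linear algebra. There are two main simplifications. First, no saddle point is analyzed: an explicit noise covariance, built from a maximizer of the original problem, gives all that is needed (Proposition~\ref{prop.key}). Second, a single pair of tangent inequalities gives both the optimality gap and the distance from the boundary. As a by-product, we bound the loss in the achieved secrecy rate, whereas \cite{LC} bounds the error in the minimax objective.

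Several ingredients are borrowed. Absorbing a Lagrange multiplier into the channel is the enhancement technique of Weingarten, Steinberg and Shamai \cite{WSS}, applied to this channel by Liu and Shamai \cite{Liu}. The sign change used for the KKT matrix is standard for saddle-point systems \cite{BGL}. The tangent inequalities are a form of the usual barrier estimates \cite{Ghosh}, \cite[Ch.~11]{Boyd}, and the step-size estimate follows \cite[Sec.~10.3]{Boyd}. To our knowledge, the fractional enhancement in Proposition~\ref{prop.key} and the resulting rate bound are new.

Section II gives the channel model and Section III the key inequality. Section IV describes the algorithm and proves its convergence. Section V treats the degraded channel.

\section{Gaussian MIMO Wiretap Channel Model}

The transmitter has $m$ antennas. The receiver and the eavesdropper have $n_1$ and $n_2$ antennas, real channel matrices $\bH_1$ and $\bH_2$, and white Gaussian noise of unit variance. Let $n=n_1+n_2$ and $\bW_i=\bH_i'\bH_i$. A prime denotes transposition, $|\cdot|$ the determinant and $\|\cdot\|$ the Euclidean or spectral norm. Matrix inequalities refer to the positive semi-definite order.

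For a power budget $P>0$, the secrecy capacity is
\begin{equation}
\label{eq.Cs}
C_s=\max_{\bR\in\sR}C(\bR),\qquad
C(\bR)=\frac12\ln\frac{|\bI+\bW_1\bR|}{|\bI+\bW_2\bR|},
\end{equation}
where $\sR=\{\bR\ge\bo:\tr\bR\le P\}$. We take \eqref{eq.Cs} as the definition of $C_s$ and make no use of its operational meaning. The rate achieved by $\bR$ is $\max(C(\bR),0)$. In particular, if $C_s=0$, every feasible covariance achieves the capacity.

It is convenient to let the legitimate channel vary. For $\bW,\bR\ge\bo$, define
\begin{align*}
C_{\bW}(\bR)&=\frac12\ln\frac{|\bI+\bW\bR|}{|\bI+\bW_2\bR|},\\
\bG_{\bW}(\bR)&=2\nabla C_{\bW}(\bR)=(\bI+\bW\bR)^{-1}\bW-(\bI+\bW_2\bR)^{-1}\bW_2 .
\end{align*}

\section{Minimax Bound on the Secrecy Rate}

The minimax objective of \cite{Khisti} is
\begin{equation}
\label{eq.f}
f(\bR,\bK)=\frac12\ln\frac{|\bI+\bK^{-1}\bH\bR\bH'|}{|\bI+\bW_2\bR|}
=C_{\bH'\bK^{-1}\bH}(\bR),
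\end{equation}
where
\[
\bH=\begin{bmatrix}\bH_1\\ \bH_2\end{bmatrix},\qquad
\bK=\begin{bmatrix}\bI&\bK_{21}'\\ \bK_{21}&\bI\end{bmatrix}.
\]
Let $\sK$ be the set of positive definite matrices $\bK$ of this form. We need the following elementary properties.

\begin{lemma}
\label{lem.calc}
Let $\bW,\bM,\bR\ge\bo$.
\begin{itemize}
\item[(a)] $0\le C_{\bW+\bM}(\bR)-C_{\bW}(\bR)\le\frac12\tr\bM\bR$.
\item[(b)] $\bG_{\bW}(\bR)$ has the same numbers of positive and of negative eigenvalues as $\bW-\bW_2$.
\item[(c)] If $\bW\ge\bW_2$, then $C_{\bW}$ is non-negative, non-decreasing and concave in $\bR$. It is strictly concave if $\bW>\bW_2$.
\item[(d)] $f(\bR,\cdot)$ is convex on $\sK$.
\end{itemize}
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

Choosing $\bK$ is essentially the same as choosing a channel stronger than both $\bW_1$ and $\bW_2$.

\begin{lemma}
\label{lem.K}
For every $\bK\in\sK$, $\bH'\bK^{-1}\bH\ge\bW_1,\bW_2$. Conversely, if $\bV>\bW_1,\bW_2$, then $\bH'\bK^{-1}\bH<\bV$ for some $\bK\in\sK$.
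\end{lemma}
\begin{proof}
We have $\bv'\bH'\bK^{-1}\bH\bv=\max_{\bu}(2\bu'\bH\bv-\bu'\bK\bu)$. Taking $\bu$ equal to $\bH_i\bv$ in block $i$ and zero in the other block gives the first claim.

For the converse, recall that for $\bA,\bB>\bo$ the conditions $\bA>\bX\bB^{-1}\bX'$ and $\bB>\bX'\bA^{-1}\bX$ are equivalent, since both say that $\|\bA^{-1/2}\bX\bB^{-1/2}\|<1$. Set $\bK_{21}=\bH_2\bV^{-1}\bH_1'$. Then $\bK-\bH\bV^{-1}\bH'$ is block-diagonal with blocks $\bI-\bH_i\bV^{-1}\bH_i'>\bo$. Hence $\bK\in\sK$ and $\bV>\bH'\bK^{-1}\bH$.
\end{proof}

By \eqref{eq.f} and the two lemmas, $f$ is concave and non-decreasing in $\bR$, and
\begin{align}
\label{eq.lower}
f(\bR,\bK)&\ge\max(C(\bR),0),\\
\label{eq.upper}
\inf_{\bK\in\sK}f(\bR,\bK)&\le C_{\bW}(\bR)\quad\text{whenever }\bW\ge\bW_1,\bW_2 .
\end{align}
For \eqref{eq.upper}, take $\bV=\bW+\delta\bI$ and let $\delta\downarrow0$.

The next proposition is the only place where the non-convexity of \eqref{eq.Cs} is dealt with.

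\begin{prop}
\label{prop.key}
There is $\theta\in[0,1]$ such that, for all $\bR\in\sR$,
\begin{equation}
\label{eq.key}
\inf_{\bK\in\sK}f(\bR,\bK)\le\theta C_s+(1-\theta)C(\bR).
\end{equation}
If $C_s>0$, then one can take $\theta<1$, and the maximizer in \eqref{eq.Cs} is unique.
\end{prop}
\begin{proof}
Let $\bR^*$ be a maximizer in \eqref{eq.Cs}. The necessary KKT conditions\footnote{Explicitly, let $\bG=\bG_{\bW_1}(\bR^*)$, $\nu=\max(0,\lambda_{\max}(\bG))$ and $\bM=\nu\bI-\bG$. Since $\sR$ is convex, $\bR^*$ maximizes $\tr\bG\bR$ over $\sR$, so $\tr\bG\bR^*=\nu P$. Thus $0\le\tr\bM\bR^*=\nu(\tr\bR^*-P)\le0$.} give $\nu\ge0$ and $\bM\ge\bo$ with
\[
\bG_{\bW_1}(\bR^*)=\nu\bI-\bM,\qquad \bM\bR^*=\bo,\qquad \nu\tr\bR^*=\nu P.
\]
If $\nu>0$, choose $\theta\in[0,1)$ with $(1-\theta)\bM<\nu\bI$. If $\nu=0$, choose $\theta=1$. Set
\[
\bW=\bW_1+\theta\bM .
\]
Since $\bW\bR^*=\bW_1\bR^*$ and $(\bI+\bW_1\bR^*)\bM=\bM$, we have $C_{\bW}(\bR^*)=C_s$ and
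\begin{equation}
\label{eq.G}
\bG_{\bW}(\bR^*)=\bG_{\bW_1}(\bR^*)+\theta\bM=\nu\bI-(1-\theta)\bM\ge\bo .
\end{equation}
By Lemma~\ref{lem.calc}(b), $\bW\ge\bW_2$, so $C_{\bW}$ is concave. Its tangent at $\bR^*$ and Lemma~\ref{lem.calc}(a) give, respectively,
\[
C_{\bW}(\bR)\le C_s-\frac{1-\theta}{2}\tr\bM\bR,\qquad
C_{\bW}(\bR)\le C(\bR)+\frac{\theta}{2}\tr\bM\bR
\]
for $\bR\in\sR$. Add these with weights $\theta$ and $1-\theta$. The traces cancel, and \eqref{eq.upper} yields \eqref{eq.key}.

If $\nu=0$, then \eqref{eq.G} and Lemma~\ref{lem.calc}(b) give $\bW=\bW_2$, so $C_s=C_{\bW}(\bR^*)=0$. Thus $C_s>0$ implies $\nu>0$, hence $\theta<1$ and $\bW>\bW_2$. Since $C\le C_{\bW}\le C_s$ on $\sR$ and $C_{\bW}$ is then strictly concave, the maximizer is unique.
\end{proof}

\section{Barrier Method for Secrecy Rate Maximization}

\subsection{The algorithm}

We recall the algorithm of \cite{LC}. Let $\bx$ list the lower-triangular entries of $\bR$, let $\by$ list the entries of $\bK_{21}$, and define $\ba\ne\bo$ by $\ba'\bx=\tr\bR$. For a barrier parameter $t>0$, put
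\[
f_t(\bR,\bK)=f(\bR,\bK)+t^{-1}\ln|\bR|-t^{-1}\ln|\bK|.
\]
With a scalar multiplier $\lambda$ and $\bw=(\bx,\by,\lambda)$, the residual and its Jacobian, the KKT matrix, are\footnote{The derivative formulas in \cite{LC} omit the factor $1/2$ in $f$, which amounts to rescaling $t$ and the residual.}
\[
\br(\bw)=\begin{bmatrix}\nabla_xf_t+\lambda\ba\\ \nabla_yf_t\\ \ba'\bx-P\end{bmatrix},\qquad
\bT=\begin{bmatrix}
\nabla^2_{xx}f_t&\nabla^2_{xy}f_t&\ba\\
\nabla^2_{yx}f_t&\nabla^2_{yy}f_t&\bo\\
\ba'&\bo&0\end{bmatrix}.
\]
Both are smooth on the open domain $\bR,\bK>\bo$. Call $\bw$ \emph{strictly feasible} if it lies in this domain and $\tr\bR=P$. Let $d$ be the diameter of the set of strictly feasible $(\bx,\by)$. It is finite because $\tr\bR=P$ and $\tr\bK=n$.

Fix $0<\alpha<1/2$ and $0<\beta<1$, and start at any strictly feasible point, e.g.\ $\bR=(P/m)\bI$, $\bK=\bI$, $\lambda=0$. A Newton step solves $\bT\Delta\bw=-\br(\bw)$ and moves to $\bw+s\Delta\bw$. Here $s$ is the first of $1,\beta,\beta^2,\dots$ for which the new point is in the domain and
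\begin{equation}
\label{eq.search}
\|\br(\bw+s\Delta\bw)\|\le(1-\alpha s)\|\br(\bw)\| .
\end{equation}
Once $\|\br\|\le\epsilon$, the parameter $t$ is multiplied by a fixed $\mu>1$ and the Newton steps resume from the current point.

\subsection{Convergence of the algorithm}

\begin{thm}
\label{thm.main}
The following hold for all $\bH_1,\bH_2$ and all $P,t>0$.
\begin{enumerate}
\item $\bT$ is non-singular whenever $\bR,\bK>\bo$.
\item From any strictly feasible point, the Newton iterates converge to a strictly feasible zero of $\br$. The residual decreases at least geometrically, and eventually quadratically.
\item Every strictly feasible $\bw$ satisfies
\begin{equation}
\label{eq.gap}
|f(\bR,\bK)-C_s|\le\frac{\max(m,n_1+n_2)}{t}+d\|\br(\bw)\| .
\end{equation}
\item If $C_s>0$, every strictly feasible $\bw$ satisfies
\begin{equation}
\label{eq.rate}
0\le C_s-C(\bR)\le\frac{1}{1-\theta}\left(\frac{m+n_1+n_2}{t}+2d\|\br(\bw)\|\right),
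\end{equation}
where $\theta<1$ depends only on the channel and $P$. The returned covariance converges to the unique global maximizer in \eqref{eq.Cs} as $t\to\infty$ and $\epsilon\to0$.
\end{enumerate}
\end{thm}

Part 1 is Proposition 2 of \cite{LC}, and part 3 with $\br=\bo$ is its Proposition 3.

\begin{proof}
\emph{Part 1.} Since $f$ is concave-convex and $\ln|\cdot|$ has a negative definite Hessian, $\nabla^2_{xx}f_t<\bo$ and $\nabla^2_{yy}f_t>\bo$. Suppose that $\bT$ annihilates $(\bu,\bv,\ell)$. The last row gives $\ba'\bu=0$. Subtract $\bu'$ times the first block row from $\bv'$ times the second. The mixed terms cancel and leave
\[
\bv'(\nabla^2_{yy}f_t)\bv-\bu'(\nabla^2_{xx}f_t)\bu=0 .
\]
Hence $\bu=\bo$ and $\bv=\bo$, and the first row gives $\ell=0$.

\emph{Tangent inequalities.} Let $\bw$ be strictly feasible and put $\rho=d\|\br(\bw)\|$. Take any $\tR\ge\bo$ of trace $P$ and any $\tK\in\sK$, with coordinates $\tilde\bx$ and $\tilde\by$. Since $f$ is concave-convex and $\ba'(\tilde\bx-\bx)=0$,
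\begin{align}
f(\tR,\bK)-f(\bR,\bK)&\le(\nabla_xf_t+\lambda\ba)'(\tilde\bx-\bx)-t^{-1}\tr\bR^{-1}(\tR-\bR)\notag\\
\label{eq.tanR}
&\le\rho+(m-\tr\bR^{-1}\tR)/t,\\
f(\bR,\bK)-f(\bR,\tK)&\le(\nabla_yf_t)'(\by-\tilde\by)-t^{-1}\tr\bK^{-1}(\tK-\bK)\notag\\
\label{eq.tanK}
&\le\rho+(n-\tr\bK^{-1}\tK)/t .
\end{align}
The remaining three parts follow from these two bounds.

\emph{Parts 3 and 4.} Drop the non-negative traces in \eqref{eq.tanR} and \eqref{eq.tanK}. As $f$ is non-decreasing in its first argument, its maximum over $\sR$ is attained at trace $P$. With \eqref{eq.lower} and \eqref{eq.key}, this gives
\begin{align}
\label{eq.chain1}
C_s\le\max_{\tR\in\sR}f(\tR,\bK)&\le f(\bR,\bK)+m/t+\rho,\\
\label{eq.chain2}
f(\bR,\bK)-n/t-\rho\le\inf_{\tK\in\sK}f(\bR,\tK)&\le C_s-(1-\theta)(C_s-C(\bR)).
\end{align}
Since $C(\bR)\le C_s$, these imply \eqref{eq.gap}. Adding them gives \eqref{eq.rate}. So, if $C_s>0$, every limit point of the returned covariances maximizes $C$. They converge because $\sR$ is compact and the maximizer is unique.

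\emph{Part 2.} Let $\bw_0$ be the initial point, and assume $\br(\bw_0)\ne\bo$. Let $\sL$ be the set of strictly feasible $\bw$ with $\|\br(\bw)\|\le\|\br(\bw_0)\|$. Add \eqref{eq.tanR} and \eqref{eq.tanK} with $\tR=(P/m)\bI$ and $\tK=\bI$, this time keeping the traces. Since $f\ge0$,
\[
(P/m)\tr\bR^{-1}+\tr\bK^{-1}\le m+n+t\,(2\rho+f(\bR,\bI)).
\]
The right side is bounded on $\sL$, so $(\bR,\bK)$ stays in a compact set of positive definite pairs. There $\nabla_xf_t$ is bounded, and hence so is $\lambda$. As $\br$ is continuous, $\sL$ is compact.

By part 1, $\bT^{-1}$ is bounded on $\sL$, so $\|\Delta\bw\|$ is at most a constant times $\|\br(\bw)\|$. The second derivatives of $\br$ are bounded on a compact neighborhood of $\sL$ in the domain, and $\ba'\Delta\bx=0$. By Taylor's formula, there are therefore $c,L>0$ with the following property. If $\bw\in\sL$, $0<s\le1$ and $s\|\br(\bw)\|\le c$, then $\bw+s\Delta\bw$ is strictly feasible and
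\begin{equation}
\label{eq.taylor}
\|\br(\bw+s\Delta\bw)\|\le(1-s)\|\br(\bw)\|+Ls^2\|\br(\bw)\|^2 .
\end{equation}
Reduce $c$ so that $Lc\le1-\alpha$. Then every such $s$ passes the test \eqref{eq.search}, so the line search returns $s\ge s_0=\min(1,\beta c/\|\br(\bw_0)\|)$. The iterates thus remain in $\sL$ and
\[
\|\br(\bw_k)\|\le(1-\alpha s_0)^k\|\br(\bw_0)\| .
\]
The step lengths are summable, so $\bw_k$ converges to a zero of $\br$ in $\sL$. Once $\|\br\|\le c$, the step $s=1$ is accepted and \eqref{eq.taylor} gives quadratic decrease.
\end{proof}

\subsection{Minimax representation and dual problem}

The minimax representation \cite[Theorem 1]{LC}, which is due to \cite{Khisti}, is now a consequence. Extend $f(\bR,\cdot)$ to the singular matrices in the closure $\overline{\sK}$ by taking lower limits from $\sK$.

\begin{cor}
Every limit point $(\bar\bR,\bar\bK)$ of the returned pairs, as $t\to\infty$ and $\epsilon\to0$, is a saddle point of $f$ on $\sR\times\overline{\sK}$, and
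\[
C_s=\max_{\bR}\inf_{\bK}f(\bR,\bK)=\min_{\bK}\sup_{\bR}f(\bR,\bK).
\]
\end{cor}
\begin{proof}
Limit points exist by compactness. By \eqref{eq.chain1} and \eqref{eq.gap}, $f(\bR,\bar\bK)\le C_s$ for all $\bR\in\sR$. By \eqref{eq.lower}, $f(\bar\bR,\bK)\ge\max(C(\bar\bR),0)$ for all $\bK\in\overline{\sK}$. The last quantity equals $C_s$, by part 4 if $C_s>0$ and trivially otherwise.
\end{proof}

\begin{remark}
If $C_s>0$, the limiting covariance is the only $\bR\ge\bo$ with $C(\bR)\ge C_s$ and $\tr\bR\le P$. It therefore also solves the dual problem of minimizing the power subject to $C(\bR)\ge C_s$.
\end{remark}

\begin{remark}
Theorem~\ref{thm.main} concerns the total power constraint, the setting of the propositions in \cite{LC}. We do not treat the per-antenna variant sketched there. Under per-antenna or interference constraints, the covariance of a saddle point need not maximize the secrecy rate \cite{Dong,MOT}.
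\end{remark}

\section{Degraded Channel}

When $\bW_1\ge\bW_2$, the simplified algorithm of \cite[Sec.~VI]{LC} omits $\bK$ and uses $f=C$. By Lemma~\ref{lem.calc}(c), this function is non-negative, non-decreasing and concave. The proofs of parts 1 and 2 apply with $\by$ and $\bK$ deleted, and \eqref{eq.tanR} alone bounds $\tr\bR^{-1}$. Inequality \eqref{eq.chain1} becomes
\[
0\le C_s-C(\bR)\le m/t+d\|\br(\bw)\|,
\]
which at $\br=\bo$ is the bound stated in \cite{LC} for this case.

\section{Conclusion}

Global convergence of the minimax barrier method has been proved for an arbitrary Gaussian MIMO wiretap channel by elementary means. A fractional enhancement of the legitimate channel links the minimax objective to the secrecy rate, and two tangent inequalities control both the optimality gap and the Newton iterates. The minimax representation and an $O(1/t)$ bound on the loss in the achieved rate follow from the same estimates.

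\section*{Appendix: Proof of Lemma \ref{lem.calc}}

(a) Let $\bA_s=\bI+\bR^{1/2}(\bW+s\bM)\bR^{1/2}\ge\bI$, so that $|\bA_s|=|\bI+(\bW+s\bM)\bR|$. The derivative of $\ln|\bA_s|$ is $\tr\bA_s^{-1}\bR^{1/2}\bM\bR^{1/2}$, which lies between $0$ and $\tr\bM\bR$. Integrate over $0\le s\le1$.

(b) The matrix
\[
\bZ_{\bW}=(\bI+\bW\bR)^{-1}\bW=\bW^{1/2}(\bI+\bW^{1/2}\bR\bW^{1/2})^{-1}\bW^{1/2}
\]
is symmetric and positive semi-definite. In particular, $\bZ_{\bW_2}=\bW_2(\bI+\bR\bW_2)^{-1}$, so $\bG_{\bW}(\bR)=\bZ_{\bW}-\bZ_{\bW_2}$ satisfies the standard identity (also used in \cite{MKJOT})
\[
(\bI+\bW\bR)\,\bG_{\bW}(\bR)\,(\bI+\bR\bW_2)=\bW-\bW_2 .
\]
The outer factors are invertible for every $\bR\ge\bo$. Thus $\bG_{\bW}(s\bR)$, $0\le s\le1$, is a continuous path of symmetric matrices of constant rank, starting at $\bW-\bW_2$. The numbers of positive and negative eigenvalues are constant along such a path.

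(c), (d) For $\bA\ge\bB\ge\bo$ and symmetric $\bX$,
\begin{equation}
\label{eq.trace}
\tr\bA\bX\bA\bX-\tr\bB\bX\bB\bX=\tr(\bA-\bB)\bX(\bA+\bB)\bX\ge0,
\end{equation}
with strict inequality if $\bA>\bB$ and $\bX\ne\bo$.

If $\bW\ge\bW_2$, then (b) gives $\bZ_{\bW}\ge\bZ_{\bW_2}$, strictly if $\bW>\bW_2$. Hence $C_{\bW}$ is non-decreasing, and it is non-negative since $C_{\bW}(\bo)=0$. The second derivative of $-2C_{\bW}$ in direction $\bX$ is the left side of \eqref{eq.trace} with $\bA=\bZ_{\bW}$ and $\bB=\bZ_{\bW_2}$. This proves (c).

Up to a term independent of $\bK$, $2f=\ln|\bK+\bH\bR\bH'|-\ln|\bK|$. Its second derivative in $\bK$ in direction $\bX$ is the left side of \eqref{eq.trace} with $\bA=\bK^{-1}$ and $\bB=(\bK+\bH\bR\bH')^{-1}$. This proves (d). \hfill$\square$

\begin{thebibliography}{11}

\bibitem{Khisti}
A. Khisti and G. W. Wornell, ``Secure transmission with multiple antennas---Part II: The MIMOME wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~11, 2010. arXiv:1006.5879.

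\bibitem{Oggier}
F. Oggier and B. Hassibi, ``The secrecy capacity of the MIMO wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~8, 2011. arXiv:0710.1920.

\bibitem{Liu}
T. Liu and S. Shamai (Shitz), ``A note on the secrecy capacity of the multiple-antenna wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~6, 2009. arXiv:0710.4105.

\bibitem{LC}
S. Loyka and C. D. Charalambous, ``An algorithm for global maximization of secrecy rates in Gaussian MIMO wiretap channels,'' \emph{IEEE Trans. Commun.}, vol.~63, no.~6, 2015. arXiv:1504.03725.

\bibitem{Dong}
L. Dong, S. Loyka, and Y. Li, ``Algorithms for globally-optimal secure signaling over Gaussian MIMO wiretap channels under interference constraints,'' arXiv:2007.13187, 2020.

\bibitem{MOT}
A. Mukherjee, B. Ottersten, and L.-N. Tran, ``On the secrecy capacity of MIMO wiretap channels: Convex reformulation and efficient numerical methods,'' arXiv:2012.05667, 2020.

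\bibitem{MKJOT}
A. Mukherjee, V. Kumar, E. Jorswieck, B. Ottersten, and L.-N. Tran, ``On the optimality of the stationary solution of secrecy rate maximization for MIMO wiretap channel,'' arXiv:2105.11415, 2021.

\bibitem{Ghosh}
A. Ghosh and S. Boyd, ``Minimax and convex-concave games,'' course notes, Stanford University, 2003.

\bibitem{WSS}
H. Weingarten, Y. Steinberg, and S. Shamai (Shitz), ``The capacity region of the Gaussian multiple-input multiple-output broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~9, 2006.

\bibitem{BGL}
M. Benzi, G. H. Golub, and J. Liesen, ``Numerical solution of saddle point problems,'' \emph{Acta Numerica}, vol.~14, 2005.

\bibitem{Boyd}
S. Boyd and L. Vandenberghe, \emph{Convex Optimization}. Cambridge University Press, 2004.

\end{thebibliography}

\end{document}
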